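\documentclass[12pt]{amsart}
\usepackage{amsthm, amssymb}
\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{rema}{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}

\begin{document}
\title[Cohomological rigidity of real Bott manifolds]
{A short proof of cohomological rigidity for real Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real Bott manifold is built from a point by repeatedly projectivizing a
sum of two real line bundles. Kamishima and Masuda proved that its
cohomology ring with $\Z/2$ coefficients determines it up to
diffeomorphism. We give a short proof which uses only line bundles and the
projective bundle formula.

The same argument shows that every monomorphism between the $\Z/2$
cohomology rings of two real Bott manifolds is induced by a fiber bundle
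projection.
\end{abstract}

\maketitle

\section{Introduction}

The cohomological rigidity problem \cite{ma-su08} asks whether the integral
cohomology ring of a toric manifold determines its diffeomorphism type.
Choi, Hwang and Jang \cite{ch-hw-ja25} showed that it does among Bott
manifolds, while Fu, Gong, Ivanov and Li \cite{fu26} recently gave
counterexamples among general toric manifolds. The real version of the
problem, with $\Z/2$ coefficients, also has a negative answer in general
\cite{masu08-2}. This paper is about the real counterparts of Bott
manifolds, for which the answer is positive.

A \emph{real Bott tower} of height $n$ is a sequence of smooth fiber bundles
\begin{equation} \label{tower}
M_n\longrightarrow M_{n-1}\longrightarrow\cdots\longrightarrow M_1
\longrightarrow M_0=\{\text{a point}\}
\end{equation}
in which each $M_k$ is isomorphic, as a bundle over $M_{k-1}$, to the
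projectivization of a sum of two real line bundles. A manifold which occurs
as $M_n$ is a \emph{real Bott manifold}. Our purpose is to give a simple
proof of the main theorem of \cite{ka-ma09}.

\begin{theo}[Kamishima--Masuda] \label{main}
Let $M$ and $N$ be real Bott manifolds. If the graded rings $H^*(M;\Z/2)$
and $H^*(N;\Z/2)$ are isomorphic, then $M$ is diffeomorphic to $N$.
\end{theo}

One manifold can be the top of many different towers, and we shall choose
a tower for $M$ which reproduces a given tower for $N$, working from the
bottom up. This is an induction on $\dim N$, and the statement suited to it
is the following.

\begin{theo} \label{main2}
Let $M$ and $N$ be real Bott manifolds of dimensions $n$ and $m$, and let
$\varphi\colon H^*(N;\Z/2)\to H^*(M;\Z/2)$ be a monomorphism of graded
rings. Then $m\le n$, and there are a real Bott tower \eqref{tower} with
$M_n=M$ and a diffeomorphism $M_m\to N$ such that the composition
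$M\to M_m\to N$ induces $\varphi$.
\end{theo}

When $\varphi$ is an isomorphism, we have $m=n$, so $\varphi$ is induced
by a diffeomorphism and Theorem~\ref{main} follows. As far as we know, the
case $m<n$ has not been stated before.

We know of two earlier proofs of Theorem~\ref{main}. Kamishima and Masuda
\cite{ka-ma09} put flat metrics on the two manifolds, construct a
monomorphism of odd index between their fundamental groups, show by group
cohomology that the groups are isomorphic, and apply a theorem of
Bieberbach. The second proof is due to Masuda \cite{masu08} and was refined
by Choi, Masuda and Oum \cite{ch-ma-ou17}. It writes a real Bott manifold as
a quotient of a torus encoded by a binary matrix, introduces three matrix
operations, realizes each by an equivariant affine map, and factors a ring
isomorphism into these operations after determining the so-called
eigen-spaces of the ring. That proof also shows that every ring isomorphism
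is induced by an affine diffeomorphism, and it classifies the matrices; we
do not treat affine structures or matrices here. Our proof works directly
with the towers. It needs no quotient construction, fundamental group, matrix
operation or eigen-space, and consists of one lemma and one fiber product.

Several of its ingredients have appeared before. The computation
\eqref{ab} is found in \cite[Section 5]{masu08}, and for complex Bott
manifolds in \cite[Section 2]{ch-ma12}. The splitting \eqref{split} is the
real analogue of a special case of Ishida's classification of rank two
decomposable bundles over Bott manifolds \cite[Theorem 3.1]{ishi12}.
Tensoring with a line bundle and exchanging the factors of a fiber product
are the ``twisting'' and ``switching'' of \cite[Section 2]{ch-hw-ja25},
where they are used to match two complex towers gradually. What we add is
Lemma~\ref{key}. It says that in the real case a single twist makes any
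degree one relation $ab=0$ with $a,b\neq0$ the defining relation of a
stage, and the splitting needed for this twist comes from the same lemma
lower in the tower.

The paper has three more sections. Section~\ref{sect2} collects standard
facts on projective bundles, Section~\ref{sect3} contains the lemma, and
Section~\ref{sect4} contains the proof of Theorem~\ref{main2}.

\section{Projective bundles} \label{sect2}

We fix notation and recall what we need about bundles. All manifolds are
closed, connected and smooth, bundles are real and smooth, and cohomology
has $\Z/2$ coefficients. We keep the same symbol for a bundle or a
cohomology class after pulling it back along a projection.

For each $a\in H^1(X)$ there is a line bundle $L_a$ over $X$, unique up to
isomorphism, whose first Stiefel--Whitney class is $a$, and
$L_a\otimes L_b\cong L_{a+b}$. We put
\[
E_\alpha=L_\alpha\oplus L_0\qquad\text{for $\alpha\in H^1(X)$.}
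\]
Let $E\to X$ be a vector bundle of rank two and let $\gamma\subset E$ be the
tautological line bundle over its projectivization $P(E)$. The projective
bundle formula says that $H^*(P(E))$ is a free $H^*(X)$-module with basis
$1$ and $x=w_1(\gamma)$, and that $x^2=w_1(E)x+w_2(E)$. See
\cite[Chapter 17]{huse94} for these facts. For $u\in H^1(X)$, tensoring a
line in a fiber of $E$ with the fiber of $L_u$ at the same point defines a
diffeomorphism
\begin{equation} \label{twist}
P(E)\longrightarrow P(E\otimes L_u)
\end{equation}
over $X$, which pulls the tautological line bundle back to
$\gamma\otimes L_u$.

Let $\alpha\in H^1(X)$ and $x\in H^1(Y)$. We call a map $Y\to X$ a
\emph{stage of type $(\alpha,x)$} if some diffeomorphism $Y\to P(E_\alpha)$
over $X$ pulls $w_1(\gamma)$ back to $x$. A stage may have more than one
type. Whichever type we take, we have
\begin{equation} \label{ring}
H^*(Y)=H^*(X)\oplus H^*(X)\,x,\qquad x^2=\alpha x,
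\end{equation}
where multiplication by $x$ is injective on $H^*(X)$. Two further
properties are immediate from the definition.
\begin{enumerate}
\item[(i)] If $Y\to X$ is a stage of type $(\alpha,x)$, then so is its
pullback $X'\times_XY\to X'$ along any smooth map $X'\to X$, with $\alpha$
and $x$ replaced by their pullbacks.
\item[(ii)] Two stages over $X$ of types $(\alpha,x)$ and $(\alpha,x')$
are diffeomorphic over $X$ by a map under which $x$ corresponds to $x'$.
\end{enumerate}

Since $P(L_a\oplus L_b)\cong P(E_{a+b})$ by \eqref{twist}, a real Bott tower
is the same thing as a sequence of stages starting from a point. By
\eqref{ring} we may regard the rings $H^*(M_k)$ as an increasing sequence of
subrings of $H^*(M_n)$.

\section{Vanishing products} \label{sect3}

A stage of type $(\alpha,x)$ gives the relation $x(x+\alpha)=0$. In this
section we show that every vanishing product of two non-zero classes of
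degree one arises in this way.

\begin{lemm} \label{key}
Suppose that a real Bott tower \eqref{tower} is given and that
$a,b\in H^1(M_n)$ are non-zero classes with $ab=0$. Let $k$ be the least
index such that $a,b\in H^1(M_k)$. Then $a+b\in H^1(M_{k-1})$, and
$M_k\to M_{k-1}$ is a stage of type $(a+b,a)$.
\end{lemm}

\begin{proof}
Note that $k\ge1$ because $H^1(M_0)=0$. We assume the lemma for all pairs of
classes with a smaller value of $k$. Let $(\alpha,x)$ be a type of the stage
$M_k\to M_{k-1}$.

By the choice of $k$, one of $a,b$ is $x+u$ with $u\in H^1(M_{k-1})$. The
other cannot lie in $H^1(M_{k-1})$, for it would then be the coefficient of
$x$ in $ab=0$ and would vanish by \eqref{ring}. So we may write $a=x+u$ and
$b=x+v$ with $u,v\in H^1(M_{k-1})$, and
\begin{equation} \label{ab}
0=ab=(\alpha+u+v)x+uv.
\end{equation}
By \eqref{ring} again, $\alpha=u+v=a+b$ and $uv=0$.

We claim that
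\begin{equation} \label{split}
E_\alpha\cong L_u\oplus L_v\quad\text{over $M_{k-1}$.}
\end{equation}
If $u=0$ or $v=0$, this is the definition of $E_\alpha$. Otherwise the
induction hypothesis applies to $u$ and $v$, so $M_\ell\to M_{\ell-1}$ is a
stage of type $(\alpha,u)$ for some $\ell<k$. Over $M_\ell$, the bundle $L_u$
is then the tautological subbundle of $E_\alpha$, and a complementary line
bundle has first Stiefel--Whitney class $\alpha+u=v$. Pulling this splitting
back to $M_{k-1}$ proves the claim.

It follows that $E_\alpha\otimes L_u\cong L_v\oplus L_u\cong E_\alpha$.
Hence \eqref{twist} gives a diffeomorphism
\[
P(E_\alpha)\longrightarrow P(E_\alpha\otimes L_u)\cong P(E_\alpha)
\]
over $M_{k-1}$ which pulls $w_1(\gamma)$ back to $w_1(\gamma)+u$. Therefore
the stage $M_k\to M_{k-1}$ also has type $(\alpha,x+u)=(a+b,a)$.
\end{proof}

\section{Rearranging a tower} \label{sect4}

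Lemma~\ref{key} finds the top stage of $N$ somewhere in a tower for $M$. It
remains to move that stage down to the right height.

\begin{proof}[Proof of Theorem~\ref{main2}]
We use induction on $m$. For $m=0$ any tower for $M$ will do. Let $m\ge1$,
let $N\to B$ be the top stage of a real Bott tower for $N$, and let
$(\beta,y)$ be a type of this stage. We apply the induction hypothesis to
the restriction of $\varphi$ to $H^*(B)$. It gives a tower \eqref{tower} with
$M_n=M$ and an identification $M_{m-1}=B$ under which $\varphi$ is the
identity on $H^*(B)$.

Put $a=\varphi(y)$ and $b=a+\beta$. Then $ab=\varphi(y^2+\beta y)=0$. Since
$\varphi$ is injective and $y\notin H^1(B)$, neither $a$ nor $b$ lies in
$H^1(B)$; in particular both are non-zero. By Lemma~\ref{key}, some
$M_k\to M_{k-1}$ is a stage of type $(\beta,a)$, and $m\le k\le n$ because
$a\notin H^1(M_{m-1})$.

By (i), the pullback $M_{k-1}\times_BN\to M_{k-1}$ is a stage of type
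$(\beta,y)$. So by (ii) we may identify
\[
M_k=M_{k-1}\times_BN
\]
in such a way that $a$ is the pullback of $y$. Now we replace the part of the
tower from $M_k$ to $M_{m-1}=B$ by
\[
M_{k-1}\times_BN\longrightarrow\cdots\longrightarrow
M_{m-1}\times_BN=N\longrightarrow B.
\]
The last arrow is a stage. Each of the other $k-m$ arrows is a pullback of a
stage $M_i\to M_{i-1}$ with $m\le i<k$, and hence is a stage by (i). We thus
obtain a real Bott tower with top $M$ which has $N$ at height $m$. Its
projection $M\to N$ is a map over $B$ and pulls $y$ back to $a$, so the
induced homomorphism agrees with $\varphi$ on $H^*(B)$ and on $y$. These
generate $H^*(N)$ by \eqref{ring}, and therefore the projection induces
$\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{main2}, applied to an isomorphism
$\varphi\colon H^*(N)\to H^*(M)$ and to its inverse, shows that $m=n$. Then
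$M_m=M$, and the diffeomorphism $M_m\to N$ is the required one.
\end{proof}

\begin{rema}
The proof of Lemma~\ref{key} depends on the fact that a non-zero coefficient
of $x$ must be $1$. For complex Bott manifolds a primitive class in a
vanishing product can have a larger leading coefficient (see
\cite[Section 2]{ch-ma12}), so the argument does not carry over to the
theorem of \cite{ch-hw-ja25}.
\end{rema}

\begin{thebibliography}{99}

\bibitem{ch-hw-ja25}
S. Choi, T. Hwang and H. Jang,
\emph{Strong cohomological rigidity of Bott manifolds},
Adv. Math. 473 (2025), Paper No. 110305; arXiv:2202.10920.

\bibitem{ch-ma12}
S. Choi and M. Masuda,
\emph{Classification of $\mathbb Q$-trivial Bott manifolds},
J. Symplectic Geom. 10 (2012), 447--461; arXiv:0912.5000.

\bibitem{ch-ma-ou17}
S. Choi, M. Masuda and S. Oum,
\emph{Classification of real Bott manifolds and acyclic digraphs},
Trans. Amer. Math. Soc. 369 (2017), 2987--3011; arXiv:1006.4658.

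\bibitem{fu26}
X. Fu, T. Gong, S. O. Ivanov and Y. Li,
\emph{Cohomological non-rigidity of toric manifolds},
arXiv:2609.39707.

\bibitem{huse94}
D. Husemoller,
\emph{Fibre Bundles}, third edition,
Graduate Texts in Math. 20, Springer-Verlag, 1994.

\bibitem{ishi12}
H. Ishida,
\emph{Filtered cohomological rigidity of Bott towers},
Osaka J. Math. 49 (2012), 515--522; arXiv:1006.4932.

\bibitem{ka-ma09}
Y. Kamishima and M. Masuda,
\emph{Cohomological rigidity of real Bott manifolds},
Algebr. Geom. Topol. 9 (2009), 2479--2502; arXiv:0807.4263.

\bibitem{masu08}
M. Masuda,
\emph{Classification of real Bott manifolds},
arXiv:0809.2178.

\bibitem{masu08-2}
M. Masuda,
\emph{Cohomological non-rigidity of generalized real Bott manifolds of
height 2}, arXiv:0809.2215.

\bibitem{ma-su08}
M. Masuda and D. Y. Suh,
\emph{Classification problems of toric manifolds via topology},
Toric Topology, Contemp. Math. 460, Amer. Math. Soc., 2008, 273--286.

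\end{thebibliography}

\end{document}
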